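\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tick}{\mathsf{t}}
\newcommand{\fin}{\mathsf{e}}
\newcommand{\back}{\mathsf{b}}
\newcommand{\Tower}{\textsc{Tower}}

\title{The Complexity of Termination of\\ Nondeterministic Quantum Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
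We determine the complexity of termination checking for the nondeterministic quantum programs of Li, Yu and Ying. Their termination condition involves the set of diverging pure states, which is the limit of a descending chain of finite unions of subspaces. For $m\geq2$ processes in dimension $d\geq3$, we prove that the worst-case length of this chain is a tower of exponentials of height $d/2+\log^*m$, up to an absolute additive constant in the height.

The termination problem itself is shown to be \Tower-complete, already for two unitary processes with rational entries and a projective measurement. It therefore has no elementary algorithm, contrary to a published exponential-time bound. The same classification follows for deciding whether two rational Euclidean contractions have joint spectral radius one.
\end{abstract}

\section{Introduction}

A quantum loop repeatedly measures its state and, depending on the outcome, either stops or applies a quantum operation. Following Selinger~\cite{Se04}, such operations are described by super-operators. For a single loop body on a finite-dimensional space, termination can be analysed by spectral methods~\cite{YF10}. The situation changes when a scheduler chooses the body at each step, since one must then control all products of several noncommuting maps.

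Li, Yu and Ying~\cite{LYY14} introduced a model of such programs, in which $m$ processes act on a common space of dimension $d$. They proved that an input terminates with probability one under every schedule if and only if its reachable space contains no diverging pure state. The reachable space is computable in polynomial time. The set $PD$ of diverging pure states is the limit of a chain $PD_0\supseteq PD_1\supseteq\cdots$, where $PD_n$ consists of the states that can be kept from terminating for $n$ steps. Their algorithm follows this chain until it becomes stationary. They left open how many iterations this takes, and with it the complexity of termination checking.

Several upper bounds have been given for this and related questions. Li et al.~\cite{LZ15} obtained an Ackermannian bound for polynomial loops with equality guards, a class that includes these programs. The closest result is due to S.~Ying and M.~Ying~\cite[Theorem 3.8]{YY18}. They showed that almost-sure reachability of an invariant subspace, from all states and under all schedules, need only be checked on periodic schedules of period at most $L_d$, where $L_0=1$ and $L_{i+1}=(m^{L_i}+1)L_i$. This is a tower of height about $d$. Lagarias and Wang~\cite{LW95} had earlier obtained a bound of the same type for products of Euclidean contractions. More recently, Fu et al.~\cite{FJ24} stated that the computation of $PD$ stabilizes within $d$ levels and that termination is decidable in exponential time. We shall see that these two statements do not hold in general. (Their results on the existence of a terminating schedule concern a different problem.)

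This paper gives matching upper and lower bounds. Let $N(d,m)$ be the largest number of steps that the chain can take to reach $PD$. After fixing notation in Sec.~\ref{Pre}, we prove in Sec.~\ref{Up} a termination condition that involves only schedule fragments of an explicit length. The proof refines the pigeonhole argument of~\cite{LW95,YY18} so that each exponential accounts for two dimensions, which halves the height of the tower. In Sec.~\ref{Low} we show that this height is optimal:
$$\log^*N(d,m)=\frac d2+\log^*m+O(1)\qquad(d\geq3,\ m\geq2).$$
In Sec.~\ref{Hard} we prove that termination is \Tower-complete. We also construct programs with two processes that terminate with probability one from every state, but can be kept running for a number of steps that is a tower of height $\Omega(d)$. Sec.~\ref{Con} lists what remains open.

The lower bounds use two classical ideas. One is the nesting of counters, each of which measures out the digits of the next, as in Stockmeyer's thesis~\cite{St74}. The other is the encoding of words, and of Post's correspondence problem, in a free group of rotations~\cite{Sw58,BJKP05}. The difficulty here is that a program can test only linear equalities. It cannot test that a register is nonzero, and yet every incorrect schedule has to be excluded.

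\section{Preliminaries and Notations}\label{Pre}

\subsection{Programs and diverging states}

Let $\hs$ be a Hilbert space of dimension $d$. A super-operator is a completely positive trace-preserving map, and we write $\psi=\op\psi\psi$. A \emph{program} is a pair $\mathcal P=(\{\E_1,\dots,\E_m\},\{M_0,M_1\})$, where the \emph{processes} $\E_i$ are super-operators and $M_0^\dagger M_0+M_1^\dagger M_1=I$. Outcome $0$ means termination. We assume $m\geq2$.

A \emph{schedule} is an infinite word over $\{1,\dots,m\}$, and a \emph{fragment} is a finite one. The empty fragment is $\epsilon$, and a \emph{factor} is a contiguous subword. Put $\T_i(\rho)=\E_i(M_1\rho M_1^\dagger)$, and extend this to fragments by $\T_\epsilon=\mathrm{id}$ and $\T_{fg}=\T_g\circ\T_f$. For a fragment or schedule $f$, the termination probability is
$$t_f(\rho)=\sum_{g\ \text{a finite prefix of}\ f}\tr\big(M_0\T_g(\rho)M_0^\dagger\big),$$
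where the empty prefix, and $f$ itself if finite, are included. A state $\rho$ of trace one is \emph{terminating} if $t_s(\rho)=1$ for every schedule $s$. We write
$$PD_f=\{\ket\psi:t_f(\psi)=0\},\qquad PD_n=\bigcup_{|f|=n}PD_f,\qquad PD=\bigcup_{s\ \text{a schedule}}PD_s.$$
Each $PD_f$ is a subspace, and $PD_n\supseteq PD_{n+1}\supseteq PD$. The \emph{reachable space} $\hs_{R(\rho)}$ is the span of the supports of all $\T_f(\rho)$.

For a subspace $X$ with projector $P_X$, let $\T_f(X)=\supp\T_f(P_X)$. This operation is monotone and respects composition. We have $X\subseteq PD_f$ if and only if $\T_g(X)\subseteq\ker M_0$ for every finite prefix $g$ of $f$. Hence, for finite $f$,
\begin{equation}\label{split}
X\subseteq PD_{fg}\iff X\subseteq PD_f\ \text{ and }\ \T_f(X)\subseteq PD_g.
\end{equation}

We use the following results of~\cite[Theorems 1, 2 and 4]{LYY14}.
\begin{enumerate}
\item[(F1)] $\hs_{R(\rho)}=\supp\sum_{k<d}(\T_1+\dots+\T_m)^k(\rho)$.
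\item[(F2)] There is an $n$ with $PD_n=PD_{n+1}$, and the least such $n$ satisfies $PD_n=PD$.
\item[(F3)] $\rho$ is terminating if and only if $\hs_{R(\rho)}\cap PD=\{0\}$.
\end{enumerate}

\begin{definition}
The depth of $\mathcal P$ is the least $n$ with $PD_n=PD$. We write $N(d,m)$ for the supremum of the depths of programs with $m$ processes in dimension $d$.
\end{definition}

By (F2), the number of iterations of Algorithm~2 of~\cite{LYY14} is the depth plus one. Adjoining a dimension on which the program terminates at once changes no $PD_f$. We call this \emph{padding}; it shows that $N(d,m)$ is nondecreasing in $d$.

\subsection{Towers}

Let $\exp^0(x)=x$, $\exp^{k+1}(x)=2^{\exp^k(x)}$ and $\tow(k)=\exp^k(1)$. Let $\log^*x$ be the least $k$ with $\tow(k)\geq x$. The class \Tower\ consists of the problems decidable in time $\tow(e(n))$ on inputs of size $n$, for some elementary function $e$. Completeness refers to elementary many-one reductions, and a \Tower-hard problem has no algorithm with elementary running time~\cite{Sc16}.

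\subsection{Guarded processes}

In the constructions it is convenient to give each process its own test. A \emph{guarded process} on a space $\K$ is a pair $(G,\F)$ of a subspace and a super-operator. It accepts a nonzero state $\sigma$ if $\supp\sigma\subseteq G$, and then replaces it by $\F(\sigma)$. A state \emph{survives} a sequence of guarded processes if it is accepted at every step. In that case so does each nonzero vector in its support. We call $(G,\F)$ \emph{orthogonal} if the projector onto $G$ has rational entries and $\F(\sigma)=V\sigma V^\dagger$ for a real orthogonal matrix $V$ with rational entries.

\begin{lemma}\label{embed}
For any $m$ guarded processes on $\K$ there is a program with $m$ processes, in dimension $\dim\K+1$, such that the nonzero vectors of $PD_f$ are exactly the vectors of $\K$ that survive $f$. For orthogonal guarded processes, the same holds for a program on $\K\oplus\K$ with rational orthogonal processes and a diagonal projective measurement.
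\end{lemma}

\textit{Proof:} Let $P_i$ project onto the $i$th guard. On $\K\oplus\C\ket h$ use
$$\E_i(\rho)=\F_i(P_i\rho P_i)+\tr((I-P_i)\rho)\op hh.$$
In the orthogonal case use, on $\K\oplus\K$, the matrix
$$\begin{pmatrix}V_i&0\\0&I\end{pmatrix}\begin{pmatrix}P_i&I-P_i\\I-P_i&P_i\end{pmatrix}.$$
In both cases let $M_1$ project onto the first summand, and let $M_0=I-M_1$. A state on the first summand stays there under process $i$ if and only if its support lies in the guard, and it is then transformed by $\F_i$. $\Box$

\section{A Bounded Termination Condition}\label{Up}

Fix a program, and write $I_f=\T_f(PD_f)$ for a fragment $f$. A super-operator can both raise and lower the dimension of a support, so we measure fragments by chains of subspaces.

\begin{definition}
A chain of length $r$ for $f$ is a sequence of subspaces $X_0\subseteq\dots\subseteq X_r\subseteq PD_f$ whose images under $\T_f$ are pairwise distinct. The rank $r(f)$ is the greatest length of such a chain.
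\end{definition}

Clearly $0\leq r(f)\leq d$. Since $\T_f$ preserves the trace of states supported in $PD_f$, rank zero implies $PD_f=\{0\}$.

\begin{lemma}\label{rank}
For all fragments $f$ and $g$:
\begin{enumerate}
\item $I_{fg}\subseteq I_g$ and $r(fg)\leq\min\{r(f),r(g)\}$;
\item if $r(fg)=r(f)$, then $I_f\subseteq PD_g$ and $\T_g(I_f)=I_{fg}$.
\end{enumerate}
\end{lemma}

\textit{Proof:} The inclusion $I_{fg}\subseteq I_g$ follows from Eq.~(\ref{split}). Let $X_0,\dots,X_r$ be a longest chain for $fg$. It is also a chain for $f$, and its image under $\T_f$ is a chain for $g$. This proves item 1.

Suppose $r(f)=r$. Then $\T_f(X_r)=I_f$, for otherwise we could append $PD_f$ to get a longer chain for $f$. Thus $I_f\subseteq PD_g$ by Eq.~(\ref{split}). The same equation now gives $PD_{fg}=PD_f$, and so $I_{fg}=\T_g(I_f)$. $\Box$

\begin{definition}
A loop in a fragment $w$ is a factor $uv$ with $v\neq\epsilon$, $I_u\subseteq PD_v$ and $\T_v(I_u)\subseteq I_u$.
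\end{definition}

Factors of loop-free fragments are loop-free. If $w=xuvy$ and $uv$ is a loop, then $\T_{xu}(PD_w)\subseteq I_{xu}\subseteq I_u\subseteq PD_{v^\omega}$. Therefore
\begin{equation}\label{pump}
PD_w\subseteq PD_{xuv^\omega}\subseteq PD.
\end{equation}

The next lemma lowers the rank twice at the cost of a single exponential. The reason is that the first drop in rank is already witnessed by a short factor.

\begin{lemma}\label{two}
Suppose that every loop-free fragment of length $g$ has rank at most $r$. Then every loop-free fragment of length $(g+m^g)(m^{g+1}+1)$ has rank at most $r-2$.
\end{lemma}

\textit{Proof:} We first show that a loop-free fragment $s_1\cdots s_{g+m^g}$ has a factor of length $g+1$ and rank at most $r-1$. Put $u_k=s_{k+1}\cdots s_{k+g}$ for $0\leq k\leq m^g$, and $a_k=s_{k+g+1}$ for $0\leq k<m^g$. Then $u_ka_k=s_{k+1}u_{k+1}$. If no such factor exists, then $r(u_ka_k)=r(u_k)=r$ for all $k<m^g$, and Lemma~\ref{rank} gives
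$$I_{u_k}\subseteq PD_{a_k},\qquad \T_{a_k}(I_{u_k})=I_{u_ka_k}\subseteq I_{u_{k+1}}.$$
There are $k<l$ with $u_k=u_l$. For $v=a_k\cdots a_{l-1}$, these inclusions and Eq.~(\ref{split}) show that $u_kv$ is a loop, a contradiction.

Now cut a loop-free fragment $w$ of the stated length into $m^{g+1}+1$ blocks of length $g+m^g$. In each block choose a factor of length $g+1$ and rank at most $r-1$. Two of the chosen words coincide, so $w$ has a factor $uzu$ with $r(u)\leq r-1$. If $r(uzu)=r(u)$, then Lemma~\ref{rank} gives $I_u\subseteq PD_{zu}$ and $\T_{zu}(I_u)=I_{uzu}\subseteq I_u$, which is again a loop. Hence $r(w)\leq r(uzu)\leq r-2$. $\Box$

Define
$$g_0=0,\qquad g_{j+1}=(g_j+m^{g_j})(m^{g_j+1}+1),\qquad \Lambda=g_{\lceil d/2\rceil}.$$

\begin{theorem}\label{upper}
For every program with $m$ processes in dimension $d$:
\begin{enumerate}
\item $PD=PD_\Lambda$, and every vector of $PD$ lies in some $PD_{xv^\omega}$ with $|xv|\leq\Lambda$;
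\item $\rho$ is terminating if and only if $\hs_{R(\rho)}\cap PD_f=\{0\}$ for every fragment $f$ of length $\Lambda$.
\end{enumerate}
Moreover, $\Lambda\leq\exp^{\lceil d/2\rceil-1}\big(9(m+1)^2\big)$.
\end{theorem}

\textit{Proof:} By Lemma~\ref{two} and induction, a loop-free fragment of length $g_j$ has rank at most $d-2j$. So a fragment $w$ of length $\Lambda$ either has $PD_w=\{0\}$ or contains a loop. Item 1 follows from Eq.~(\ref{pump}), and item 2 then follows from (F3).

We have $g_1=m+1$. For $j\geq1$ we have $g_j\geq m+1\geq3$, so $g_{j+1}\leq m^{2g_j+3}\leq2^{3g_j^2}$. Thus $9g_{j+1}^2\leq2^{9g_j^2}$, which gives the estimate. $\Box$

\section{Optimality of the Bound}\label{Low}

\subsection{An example in dimension three}\label{small}

Choose pairwise nonparallel unit vectors $\ket{v_1},\dots,\ket{v_{m+1}}$ in $\C^2$. Let the $i$th guarded process have guard $\C\ket{v_i}$ and apply a unitary that takes $\ket{v_i}$ to $\ket{v_{i+1}}$. The vector $\ket{v_1}$ survives $12\cdots m$ and no longer word. By Lemma~\ref{embed},
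$$N(3,m)>m.$$
In particular, the depth is not bounded by any function of the dimension alone.

\subsection{Ring machines}

A \emph{ring machine} has $n+2$ cells arranged in a circle, each with a fixed number of registers. A head scans one cell and faces one of its two neighbours. The head has a state $\tick$ (tick), $\fin$ (end) or $\back$ (back). An instruction compares the head state, and possibly some registers of the scanned cell, with constants. If all comparisons succeed, it may be executed, and it updates the head state and the scanned cell. The head turns round exactly when its state changes from $\back$ to one of $\tick,\fin$, or conversely. It then moves one cell forward.

A \emph{run} is a sequence of instructions that can be executed in turn. The direction faced in states $\tick$ and $\fin$ is called \emph{up}. When the head enters a cell in one of these two states, we say that the cell receives that \emph{signal}. A \emph{round} of a cell is the period after one signal $\fin$, or from the start, up to and including the next signal $\fin$.

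\subsection{Counters with two coordinates}

In our first machine each cell holds two rational numbers $(x,y)$. There are $4m+6$ instructions:
$$\begin{array}{c|c|l|l|c}
\text{row}&\text{head}&\text{test}&\text{new }(x,y)&\text{new head}\\\hline
1&\back&y=0&(x,y)&\back\\
2&\back&(x,y)=(i,-1)&(i+1,-1)&\tick\\
3&\back&(x,y)=(4m,-1)&(0,-1)&\fin\\
4&\tick&\text{none}&((x-\beta)/2,\ 2y+\beta)&\back\\
5&\fin&x=0&(y+1,0)&\tick\\
6&\fin&(x,y)=(1,0)&(0,0)&\fin
\end{array}$$
Here $i$ ranges over $\{0,\dots,4m-1\}$ and $\beta$ over $\{0,1\}$. Number the cells $0,\dots,n+1$ upwards. Initially cell $0$ holds $(0,-1)$, cells $1,\dots,n$ hold $(0,0)$, and cell $n+1$ holds $(-1,0)$. The head is on cell $0$ in state $\back$.

\begin{lemma}\label{arith}
From this configuration there is a run of length at least $\exp^n(m)$, but no infinite run.
\end{lemma}

\textit{Proof:} Cell $n+1$ always has $x<0$. It sends the head back on receiving $\tick$, and no instruction applies when it receives $\fin$. The head passes a cell upwards only by row 5 or 6, which leaves $y=0$. On the way down, row 1 is then the only choice at that cell. At cell $0$ exactly one instruction from rows 2 and 3 applies. A run therefore consists of excursions of bounded length from cell $0$, and cell $1$ receives a prefix of $(\tick^{4m}\fin)^\omega$.

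Suppose that a cell $k\in\{1,\dots,n\}$ receives a prefix of $(\tick^L\fin)^\omega$, where $L\geq8$. For $0\leq B<2^L$ let $\rev(B)$ be the number obtained by reversing the $L$ binary digits of $B$. Consider a round that starts with contents $(z,0)$, where $z$ is an integer and $0\leq z\leq2^L$. If the choices in row 4 are $\beta_0,\dots,\beta_{L-1}$ and $B=\sum_i\beta_i2^i$, the cell holds
$$\big((z-B)/2^L,\ \rev(B)\big)$$
when $\fin$ arrives. Exactly one value of $B$ allows the run to continue:
\begin{itemize}
\item If $z<2^L$, we need $B=z$. Row 5 emits $\tick$ and replaces $z$ by $\Phi(z)=\rev(z)+1$.
\item If $z=2^L$, we need $B=0$. Row 6 emits $\fin$ and replaces $z$ by $0$.
\end{itemize}
The map $\Phi$ is a bijection from $\{0,\dots,2^L-1\}$ onto $\{1,\dots,2^L\}$. As $0$ has no preimage, its orbit cannot repeat, and it reaches $2^L$ after some number $L'$ of steps. So cell $k+1$ receives a prefix of $(\tick^{L'}\fin)^\omega$.

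To estimate $L'$, let $h=\lfloor L/2\rfloor$ and write $[u,v]=u+\rev(v)$ for $0\leq u,v<2^h$. Then $\Phi([u,v])=[v+1,u]$ whenever $v+1<2^h$. The orbit of $0$ thus begins
$$[0,0],\ [1,0],\ [1,1],\ [2,1],\ [2,2],\ \dots,\ [2^h-1,2^h-1].$$
Hence $L'\geq2^{h+1}-1\geq2^{L/2}\geq4\cdot2^{L/4}$. By induction, cell $n+1$ receives a prefix of $(\tick^{L_n}\fin)^\omega$ for some $L_n\geq4\exp^n(m)$.

In an infinite run every cell would receive infinitely many signals, again by induction. Then cell $n+1$ would receive $\fin$, which is impossible. With the correct choices in row 4, on the other hand, the run continues until that signal arrives, and so has length at least $L_n$. $\Box$

\subsection{From the machine to a program}

We now simulate this machine with $m$ processes, adding only a constant to the dimension.

\begin{lemma}\label{simulate}
For all $n\geq0$ and $m\geq2$, $N(2n+116,m)>\exp^n(m)$.
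\end{lemma}

\textit{Proof:} Code the head state by a number $q\in\{0,1,2\}$. Record it, together with the scanned cell, as $w=(1,q,x,y)\in W=\C^4$. List the other cells, in the order in which they lie ahead of the head, as a vector $z\in Z=\C^{2(n+1)}$. Turning round is the linear map $J$ that reverses this list of pairs. Moving forward is a permutation $S$ of coordinates: the first pair of $z$ becomes the scanned pair, and the old scanned pair is appended to $z$. Because $w$ has a constant coordinate, the test of each instruction is membership in a subspace of $W$, and its update is a linear map on $W$.

Give the instructions distinct labels $(i,j)$, with $0\leq i\leq27$ and $1\leq j\leq m-1$, so that $i$ is odd exactly for those that turn the head round. This is possible because there are $14(m-1)\geq4m+6$ labels of each parity. Let $C_{ij}$ and $A_{ij}$ be the test and the update with label $(i,j)$. For unused labels take $C_{ij}=\{0\}$ and $A_{ij}=0$.

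On $Y=W^{28}\oplus Z$, with elements $(w_0,\dots,w_{27};z)$, define $m$ linear maps with guards:
$$\begin{array}{c|l|l}
\text{letter}&\text{guard}&\text{image}\\\hline
a&w_{27}=0&(0,w_0,\dots,w_{26};Jz)\\
b_j&w_i\in C_{ij}\text{ for all }i&S\big(\sum_iA_{ij}w_i,0,\dots,0;z\big)
\end{array}$$
Here $S$ acts on the first copy of $W$ and on $Z$. Represent a configuration by $(w,0,\dots,0;z)$. Since $w\neq0$, the word $a^{28}$ violates a guard. The word $a^ib_j$ passes all guards exactly when $(i,j)$ labels an applicable instruction, and it then executes that instruction. By Lemma~\ref{arith}, the initial vector $\ket v$ passes the guards along some word of length $k=\exp^n(m)$, but along no infinite word.

It remains to make the maps trace-preserving. Choose $\lambda>0$ such that $\lambda A$ is a contraction for each of the $m$ maps $A$. Adjoin a vector $\ket s$ to $Y$ and to every guard, put $A\ket s=0$, and define
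$$\F(\sigma)=\lambda^2A\sigma A^\dagger+\tr\big((I-\lambda^2A^\dagger A)\sigma\big)\op ss.$$
Starting from $\op vv$, the state is always a positive multiple of $\op{v'}{v'}$ plus a nonnegative multiple of $\op ss$, where $\ket{v'}$ is the current vector of the linear system. So $\ket v$ survives exactly the words along which it passes the guards. Lemma~\ref{embed} gives a program in dimension $\dim Y+2=2n+116$ with $\ket v\in PD_k\setminus PD$. $\Box$

\begin{theorem}\label{height}
Uniformly for $d\geq3$ and $m\geq2$,
$$\log^*N(d,m)=\frac d2+\log^*m+O(1).$$
More precisely, for $d\geq116$,
$$\exp^{\lfloor d/2\rfloor-58}(m)<N(d,m)\leq\exp^{\lceil d/2\rceil-1}\big(9(m+1)^2\big).$$
\end{theorem}

\textit{Proof:} The upper bound holds for all $d$ by Theorem~\ref{upper}. The lower bound follows from Lemma~\ref{simulate} and padding. For $3\leq d<116$, Sec.~\ref{small} gives $N(d,m)>m$, which suffices for the first formula. $\Box$

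\section{The Complexity of Termination Checking}\label{Hard}

The programs of Sec.~\ref{Low} do not settle the decision problem, because their state $\ket s$ is reachable and diverging. We need a machine whose behaviour is controlled from \emph{every} configuration, and a simulation that introduces no new diverging states.

\subsection{A machine over a free group}

An instance of the modified Post correspondence problem is a list of pairs $(u_1,v_1),\dots,(u_p,v_p)$ of nonempty binary words. A \emph{solution} is a word
$$u_{i_1}\cdots u_{i_l}=v_{i_1}\cdots v_{i_l}\qquad\text{with }l\geq1\text{ and }i_1=1.$$
Fix an instance. Our second ring machine has three registers $x,y,q$ in each cell. These registers and the head state take values in the free group on $\alpha_0,\alpha_1$. The control symbols below denote fixed distinct group elements.

To \emph{push} or \emph{pop} a bit $\beta$ is to multiply on the left by $\alpha_\beta$ or $\alpha_\beta^{-1}$, respectively. Words are pushed one bit at a time, and a register is \emph{empty} if it holds the identity. A pop is always permitted. However, if a word is pushed on an empty register and some bits are then popped, the register is empty again exactly when those bits spell the reversed word.

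The instructions are as follows, with $\beta\in\{0,1\}$ and $1\leq i\leq p$:
$$\begin{array}{c|c|l|c|c}
\text{head}&q&\text{action}&\text{new }q&\text{new head}\\\hline
\back&\mathsf z_0&&\mathsf z_1&\tick\\
\back&\mathsf z_1&&\mathsf z_2&\tick\\
\back&\mathsf z_2&&\mathsf z_0&\fin\\\hline
\tick&\mathsf c_1&\text{pop $1$ from $x$, push $0$ on $y$}&\mathsf c_1&\back\\
\tick&\mathsf c_1&\text{pop $0$ from $x$, push $1$ on $y$}&\mathsf c_0&\back\\
\tick&\mathsf c_0&\text{pop $\beta$ from $x$, push $\beta$ on $y$}&\mathsf c_0&\back\\
\fin&\mathsf c_1&\text{test that $x$ is empty}&\mathsf o&\fin\\
\fin&\mathsf c_0&\text{test that $x$ is empty}&\mathsf o&\tick\\
\back&\mathsf o&&\mathsf r&\back\\
\tick&\mathsf r&\text{pop $\beta$ from $y$, push $\beta$ on $x$}&\mathsf r&\back\\
\fin&\mathsf r&\text{test that $y$ is empty}&\mathsf c_1&\back\\\hline
\tick&\mathsf p_0&\text{push $u_1$ on $x$ and $v_1$ on $y$}&\mathsf p_1&\back\\
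\tick&\mathsf p_1&\text{push $u_i$ on $x$ and $v_i$ on $y$, or do nothing}&\mathsf p_1&\back\\
\fin&\mathsf p_1&&\mathsf p_2&\back\\
\tick&\mathsf p_2&\text{pop $\beta$ from both $x$ and $y$, or do nothing}&\mathsf p_2&\back\\
\fin&\mathsf p_2&\text{test that $x$ and $y$ are empty}&\mathsf p_0&\back
\end{array}$$
According to the block of the table containing its value of $q$, a cell is a \emph{base}, a \emph{counter} or a \emph{checker}. Its type never changes. The number of instructions does not depend on $n$.

\begin{lemma}\label{machine}
For the ring with $n+2$ cells:
\begin{enumerate}
\item if some configuration has an infinite run, then the instance has a solution;
\item if the instance has a solution of length at most $\tow(n)$, then some configuration has an infinite run;
\item in any case, some configuration has a run of length at least $\tow(n)$.
\end{enumerate}
\end{lemma}

\textit{Proof:} Consider an infinite run. The head passes through counters only. An upward pass leaves $q=\mathsf o$, which forbids another upward pass, and a downward pass leaves $q=\mathsf r$, which forbids another downward pass. So the head cannot keep circling in one direction, and it turns infinitely often. Turns from down to up occur only at bases.

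Call the base at the first such turn cell $0$. Let $1,\dots,k$ be the consecutive counters above it, and let $k+1$ be the next cell, which may be cell $0$ itself. From now on the head stays among these cells and leaves cell $0$ infinitely often. Thus cell $1$ eventually receives $(\tick^2\fin)^\omega$.

Suppose that a counter eventually receives $(\tick^L\fin)^\omega$, where $L\geq1$. Its rounds then eventually alternate between two kinds:
\begin{itemize}
\item A round of the first kind starts with $q=\mathsf c_1$ and $y$ empty. It pops from $x$ the $L$ digits of some number $B$, least significant first, and pushes on $y$ the digits of $B+1\bmod2^L$. It emits $\fin$ if $B=2^L-1$, and $\tick$ otherwise.
\item A round of the second kind receives its first signal with $q=\mathsf r$ and $x$ empty. It pops $L$ bits from $y$, pushes them on $x$, and emits no signal.
\end{itemize}
The emptiness tests force each round to pop, in reverse order, the word pushed in the preceding round. The two reversals cancel, so successive values of $B$ increase by one modulo $2^L$. The next cell therefore eventually receives $(\tick^{2^L-1}\fin)^\omega$.

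By induction, cell $k+1$ receives $\fin$ infinitely often. A base cannot process this signal, so the cell is a checker. It must then pass from $\mathsf p_0$ through $\mathsf p_1$ and $\mathsf p_2$ back to $\mathsf p_0$, with both registers empty at the beginning and at the end. The same bits are popped from $x$ and $y$, so the words pushed on them are equal. This is a solution, and item 1 is proved.

For items 2 and 3, put $T_0=2$ and $T_{k+1}=2^{T_k}-1$. Induction gives $T_k>\tow(k)$. Start with the head in state $\back$ on a base with $q=\mathsf z_0$. Above it place $n$ counters, the $k$th having $q=\mathsf c_1$, $x=\alpha_0^{T_{k-1}}$ and $y$ empty. Let the last cell be a checker with $q=\mathsf p_0$ and empty registers. With correct pops the counters never block, and the checker receives $(\tick^{T_n}\fin)^\omega$ for as long as it does not block itself. It can always process the first $T_n$ ticks. Given a solution of length at most $T_n$, it can write the solution in one round, erase it in the next, and repeat this forever. $\Box$

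\subsection{Two quantum realizations}

Map the free group to the unit quaternions by
$$\alpha_0\mapsto(3+4\mathbf i)/5,\qquad \alpha_1\mapsto(3+4\mathbf j)/5.$$
Regard the image of $\gamma$ as a rational unit vector $\ket\gamma\in\C^4$. Left multiplication by a group element is then a rational orthogonal matrix. The following fact is standard (compare~\cite{Sw58,BJKP05}).

\begin{lemma}\label{free}
If $\ket\gamma$ and $\ket{\gamma'}$ are parallel, then $\gamma=\gamma'$.
\end{lemma}

\textit{Proof:} It suffices to show that a reduced word of length $l\geq1$ is not mapped to $\pm1$. Its image times $5^l$ is a product of factors $3\pm4\mathbf i$ and $3\pm4\mathbf j$, with no factor next to its quaternion conjugate. Modulo $5$, the integer quaternions form the algebra of $2\times2$ matrices over $\mathbf F_5$, with the norm as determinant. Each factor becomes a matrix of rank one. A product of rank-one matrices vanishes only if the product of two adjacent factors does. But such a product has real part $-7$ or $9$. So the whole product is nonzero modulo $5$, and differs from $\pm5^l$. $\Box$

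The machine has $R=3n+7$ registers, including the head state. List them relative to the position and direction of the head. Each instruction then compares some registers with constants, multiplies each register on the left by a constant, and applies a fixed permutation to the list. The changes of control symbols are of this form because their old values are tested.

\begin{lemma}\label{realize}
One can assign a guarded process to each instruction so that a finite or infinite sequence is survived by some state if and only if it is a run from some configuration. This can be done
\begin{enumerate}
\item with orthogonal guarded processes on $(\C^4)^{\otimes R}$;
\item with general guarded processes on $(\C^4)^{\oplus R}$.
\end{enumerate}
\end{lemma}

\textit{Proof:} Given a sequence of instructions, follow each register through the permutations. Call the sequence \emph{consistent} if, whenever a register is tested twice, the multiplications in between carry the first tested value to the second. Multiplications are invertible, so the initial value of each register can be chosen to pass its first test. Hence the consistent sequences are exactly the runs.

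For an instruction, associate the line $\C\ket\gamma$ with each register tested for a value $\gamma$, and the whole of $\C^4$ with every other register.

For item 1, let the guard be the tensor product of these spaces. Let $V$ perform the multiplications and permute the tensor factors. Along a run, the product of the register vectors survives. Conversely, once a state has passed a test of a register, the corresponding factor is the pure state $\ket\gamma$. It stays pure and undergoes the prescribed multiplications. By Lemma~\ref{free}, later tests are passed only if they are consistent with this one.

For item 2, let the guard be the direct sum of the same spaces. Let $V$ perform the multiplications and permute the summands. Let $\tau$ be the uniform mixture of the tested vectors $\ket\gamma$, each in its own summand, and put
$$\F(\sigma)=\tfrac12V\sigma V^\dagger+\tfrac12\tr(\sigma)\,V\tau V^\dagger.$$
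Along a run, a state supported in the span of the $R$ register vectors remains supported in the span of their updates, and so survives. Conversely, suppose any state survives. After a register has been tested, the second term of $\F$ puts its updated vector into the support. The first term keeps all subsequent updates of this vector in the support. They must therefore lie in the later guards, and Lemma~\ref{free} again gives consistency. $\Box$

\begin{lemma}\label{binary}
Any $c$ guarded processes on $\K$ can be replaced by two on $\C^{2c}\otimes\K$ so that:
\begin{enumerate}
\item some state survives an infinite sequence in the new system if and only if this holds in the old one;
\item if some state survives $k$ steps in the old system, then some state survives $k$ steps in the new one.
\end{enumerate}
If the old processes are orthogonal, so are the new ones.
\end{lemma}

\textit{Proof:} The first factor is a pointer with basis $(i,e)$, where $1\leq i\leq c$ and $e\in\{0,1\}$. Read $c+1$ as $1$. Process $a$ sends $(i,e)$ to $(i+1,e)$, and its guard excludes $i=c$. Process $b$ sends $(i,0)$ to $(i,1)$ while applying the $i$th guarded process to $\K$. It also sends $(i,1)$ to $(i+1,0)$, but its guard allows this only for $i=c$. In the orthogonal case these are controlled orthogonal matrices. In the general case we measure the pointer first.

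Both processes permute the pointer values, and both guards are direct sums over these values. So the diagonal blocks of a state evolve independently, and a state survives if and only if all its nonzero diagonal blocks do. From any pointer value, an allowed infinite sequence reaches $(1,0)$. From there it is a concatenation of words $a^{i-1}ba^{c-i}b$. Such a word applies the $i$th guarded process and restores the pointer. Both claims follow. $\Box$

\subsection{Completeness}

The \emph{termination problem} asks whether $\rho$ is terminating for $\mathcal P$. The input consists of the matrices of $\rho$, $M_0$, $M_1$ and the linear maps $\E_i$, with entries in $\mathbf Q(\sqrt{-1})$. Giving the processes by Kraus operators over this field does not affect the following theorem.

\begin{theorem}\label{complete}
The termination problem is \Tower-complete. It remains so for two processes given by rational orthogonal matrices, a diagonal projective measurement, and the input $\rho=I/d$.
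\end{theorem}

\textit{Proof:} The space $PD_f$ is the kernel of $\sum_g\T_g^*(M_0^\dagger M_0)$, where $g$ ranges over the prefixes of $f$ and $\T_g^*$ is the dual map. By (F1), the condition in Theorem~\ref{upper} can therefore be checked by exact linear algebra, in time polynomial in the input size and $m^\Lambda$. The estimate for $\Lambda$ places the problem in \Tower.

For hardness, let a deterministic Turing machine $M$ decide a language in time $\tow(e(|w|))$, where $e$ is elementary. The standard reduction~\cite[Sec.~5.2]{Si13} computes from $w$, in polynomial time, an instance of the modified Post correspondence problem that has a solution if and only if $M$ accepts $w$. If $M$ accepts in $t$ steps, there is a solution of length $O((t+|w|)^2)$: it lists the configurations of the computation and then erases the last one. Take $n=e(|w|)+|w|+C$, where the constant $C$ is large enough for this length to be at most $\tow(n)$. By Lemma~\ref{machine}, the ring machine has an infinite run if and only if $M$ accepts $w$.

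Apply Lemma~\ref{realize}.1, Lemma~\ref{binary} and the orthogonal case of Lemma~\ref{embed}. If the ring machine has $c$ instructions, we obtain a program of the required form in dimension $4c\cdot4^{3n+7}$. Its matrices are computable in elementary time, and it has $PD\neq\{0\}$ if and only if $M$ accepts $w$. The reachable space of $I/d$ is all of $\hs$. By (F3), this state is terminating if and only if $M$ rejects $w$. Since \Tower\ is closed under complement, the problem is \Tower-hard. $\Box$

The second realization shows that towers of linear height occur even when there are no diverging states.

\begin{theorem}\label{slow}
There is a constant $\kappa>0$ with the following property. For every sufficiently large $d$ there is a program with two processes in dimension $d$ for which every state is terminating, but $t_f(\psi)=0$ for some unit vector $\ket\psi$ and some fragment $f$ of length $\tow(\lfloor\kappa d\rfloor)$.
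\end{theorem}

\textit{Proof:} Use the instance with the single pair $(0,1)$, which has no solution. By Lemma~\ref{machine}, the ring machine has no infinite run but has a run of length $\tow(n)$. Its number of instructions is an absolute constant. Lemmas~\ref{realize}.2, \ref{binary} and~\ref{embed} give a program with two processes, in dimension $O(n)$, with $PD=\{0\}$ and $PD_{\tow(n)}\neq\{0\}$. Now apply padding and (F3). $\Box$

\subsection{An application: products of contractions}

The joint spectral radius of matrices $A_1,A_2$ is
$$\lim_{k\to\infty}\ \max_{i_1,\dots,i_k}\|A_{i_k}\cdots A_{i_1}\|^{1/k}.$$
Lagarias and Wang~\cite{LW95} proved that if the matrices are Euclidean contractions with joint spectral radius one, then some finite product has spectral radius one. Their bound on its length is a tower.

\begin{corollary}
Deciding whether two rational Euclidean contractions have joint spectral radius one is \Tower-complete. The length of the shortest product of spectral radius one, when such a product exists, is not bounded by any elementary function of the dimension.
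\end{corollary}

\textit{Proof:} Given the contractions, adjoin a vector $\ket h$ with $A_i\ket h=0$, let $M_0=\op hh$ and $M_1=I-M_0$, and put
$$\E_i(\rho)=A_i\rho A_i^\dagger+\tr\big((I-A_i^\dagger A_i)\rho\big)\op hh.$$
Then $PD_f$ consists of the vectors of the original space whose norm is preserved by the product along $f$. The joint spectral radius is one if and only if there are products of norm one of every length. By Theorem~\ref{upper}, this is equivalent to $PD\neq\{0\}$, which gives membership.

For hardness, take the two orthogonal guarded processes in the proof of Theorem~\ref{complete}, with matrices $V_i$ and guard projectors $P_i$, and set $A_i=V_iP_i$. A product of these matrices preserves the norm of a nonzero vector exactly when that vector survives the corresponding sequence.

Finally, an elementary bound on the length would give an elementary decision procedure, by enumerating products and testing their spectral radii. $\Box$

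\section{Conclusion}\label{Con}

We have answered the complexity question of~\cite{LYY14}, both for the algorithm proposed there and for the underlying problem:
\begin{itemize}
\item The worst-case number of iterations needed to compute the diverging pure states is a tower of height $d/2+\log^*m+O(1)$. Each further exponential requires two further dimensions, and two are enough.
\item Termination is \Tower-complete, even for two unitary processes. Hence no other algorithm can have elementary running time.
\end{itemize}

Two finer questions are not settled here. For programs in which every state is terminating and $m$ is fixed, Theorems~\ref{upper} and~\ref{slow} show that the tower has height $\Theta(d)$, but they do not determine the constant. If the processes must also be unitary, our construction uses a tensor product and gives only height $\Omega(\log d)$, against the upper bound $d/2+O(1)$. Closing this second gap would show how fast a family of Euclidean contractions with joint spectral radius below one must produce a strict contraction.

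\end{document}
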